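\documentclass{article}
\usepackage{amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newcommand{\proof}{\noindent {\bf Proof: }}
\newcommand{\qed}{$\Box$}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\E}{{\bf E}}

\begin{document}
\title{Weak quantum coin flipping with few messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal bias of weak quantum coin flipping, over all protocols, for three and for four messages. It is $1/\sqrt2-1/2$ and $(3-\sqrt5)/4$, respectively. We also show that eight messages are enough for a bias below $1/6$, which Mochon's public-coin protocols cannot achieve with any number of messages.
\end{abstract}

\section{Introduction}

In coin flipping \cite{Blum}, Alice and Bob do not trust each other but need a common random bit. If both are honest, they must output the same uniformly distributed bit. In {\em weak} coin flipping, one value is a win for Alice and the other is a win for Bob. Let $P_A$ be the largest probability with which a dishonest Alice can make an honest Bob accept her win, and define $P_B$ symmetrically. The {\em bias} is $\max(P_A,P_B)-1/2$. We denote by $\epsilon_n$ the infimum of the bias over all quantum protocols with at most $n$ messages.

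In {\em strong} coin flipping, neither party may force either value. There, the optimal bias is $1/\sqrt2-1/2$ \cite{Kitaev,CK}. For weak coin flipping, Mochon \cite{Mochon07} proved that $\epsilon_n\to0$ (see also \cite{ACGKM,ARVW}). Miller \cite{Miller}, improving on \cite{Ambainis04}, showed that $\epsilon_n=\Omega(1/\log^2n)$, and Qiu and Gu \cite{QG} recently gave a matching upper bound. These results are asymptotic and do not determine $\epsilon_n$ for small $n$.

For small $n$, the known tight bounds concern restricted classes. Spekkens and Rudolph \cite{RS} gave three-message protocols with $P_AP_B=1/2$, and Ambainis \cite{Ambainis02} proved that $P_AP_B\ge1/2$ throughout their class. Mochon \cite{Mochon04,Mochon05} studied a family built from classical public-coin games. He showed that its bias approaches $1/6$ as $n$ grows but is never smaller. The protocols that go below $1/6$ \cite{Mochon07,ARVW,QG} repeat small steps many times. We know of none with a small number of messages.

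We first remove the restriction from the bound of \cite{Ambainis02}. This turns out to be possible for balanced protocols, but not for very unbalanced ones. Throughout, Alice sends the first message, and
\[ \beta^*=\frac{\sqrt{27}}{1+\sqrt{27}}=0.8386\ldots \]

\begin{Theorem}\label{t3}
Every three-message protocol with $P_A\le\beta^*$ has $P_AP_B\ge1/2$. Hence $\epsilon_3=1/\sqrt2-1/2$. For every $\beta>\beta^*$, there is a three-message protocol with $P_A<\beta$ and $P_AP_B<1/2$.
\end{Theorem}

\begin{Theorem}\label{t4}
$\epsilon_4=(3-\sqrt5)/4=0.1909\ldots$
\end{Theorem}

In both cases, the optimal bias is attained in Mochon's family. With more messages, this is no longer so.

\begin{Theorem}\label{t8}
$\epsilon_7<0.1725$ and $\epsilon_8<0.1665<1/6$. For every $n\ge7$, some $n$-message protocol has a smaller bias than all $n$-message protocols in the family of \cite{Mochon05}.
\end{Theorem}

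\section{Protocols and point games}

The parties start in a product state and hold finite-dimensional systems of any size. They alternately perform a local operation and send a quantum message. The recipient of the last message performs one more operation, and then each party measures its own system. An $n$-message protocol thus has $n+1$ operations.

We use the point games of Kitaev and Mochon \cite{Mochon07}. A {\em configuration} is a probability distribution on finitely many points $[x,y]$ with $x,y\ge0$. A {\em horizontal move} redistributes weight within each horizontal line. It is {\em valid} if, on each line and for each $\lambda>0$, the weighted sum of $x/(x+\lambda)$ does not decrease. The weighted sum of $x$ then does not decrease either. Vertical moves are defined in the same way. The following moves are valid, and can be applied side by side to different parts of the weight:
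\begin{enumerate}
\item {\em raising} a point, that is, increasing its coordinate;
\item {\em merging} several points into their mean;
\item {\em splitting} a point into several points whose harmonic mean is that point.
\end{enumerate}
A {\em game} starts at $\frac12[1,0]+\frac12[0,1]$, makes valid moves that are alternately horizontal and vertical, and ends at a single point. The first move is horizontal.

\begin{Fact}[\cite{Mochon07,ACGKM}]\label{fact}
Let $P$ be the cheating probability of the sender of the last message, and $P'$ that of the other party.
\begin{enumerate}
\item[(a)] Given an $n$-message protocol and any $\beta>P$, $\alpha>P'$, there is a game with $n+1$ moves that ends at $[\beta,\alpha]$.
\item[(b)] Given a game with $n+1$ moves that ends at $[\beta,\alpha]$ and any $\eta>0$, there is an $n$-message protocol with $P\le\beta+\eta$ and $P'\le\alpha+\eta$.
\end{enumerate}
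\end{Fact}

The correspondence matches moves with local operations, in reverse order. In \cite{ACGKM}, each of the $n+1$ operations is counted as a round. Nothing needs to be sent after the last one, because the final measurements act on private systems.

\section{The lower bounds}

\subsection{A chain of test functions}

Test functions for point games were used in \cite{Mochon07,Miller}. To obtain exact bounds, we use a different function for each move. Fix $c,B>0$ and a real $s$, and change coordinates to
\begin{equation}\label{coord}
S=s+c/x,\qquad Y=B/y .
\end{equation}
Consider nonnegative functions $\Psi(S,Y)$ on $S>s$, $Y>0$.
\begin{itemize}
\item $\Psi$ has {\em type V} if, for each fixed $S$, it equals $l+m/(Y+\lambda)$ for some $l,m,\lambda\ge0$.
\item $\Psi$ has {\em type H} if, for each fixed $Y$, it equals $Q(S)-m/(S-z)$ for some monic quadratic $Q$, some $m\ge0$ and some $z<s$.
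\end{itemize}
The parameters may depend arbitrarily on the fixed variable.

Adding $\eta>0$ to both coordinates of every point of a game keeps its moves valid. We call the result a {\em shifted game}. Its points have positive coordinates. Since the inequalities in Fact \ref{fact}(a) are strict, that statement also holds for shifted games.

\begin{Lemma}\label{chain}
Let $\Psi_2\le\dots\le\Psi_n$, where $\Psi_i$ has type V for even $i$ and type H for odd $i$. Assume that $\Psi_2(S,B)\ge(S-s)(S+s-2B)$ for all $S>s$. Put $F_i=\Psi_i/(S-s)-(S-s)$. Then, after move $n$ of any shifted game,
\[ \E F_n\ge s-B-c/2 . \]
\end{Lemma}

\proof
After move 1, half of the weight is on the line $y=\eta$. By validity, the mean of $1/x$ on this line is at most $1/(1+\eta)$. Also, $F_2\ge-c/x$, because $\Psi_2\ge0$. The other half is on $y=1+\eta$. There $Y<B$, so $\Psi_2(S,Y)\ge\Psi_2(S,B)$ and $F_2\ge2s-2B$. Hence $\E F_2\ge s-B-c/2$ after move 1.

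Since $F_i\le F_{i+1}$, it remains to show that move $i$ does not decrease $\E F_i$. For type V, this holds because $m/(Y+\lambda)=my/(B+\lambda y)$. For type H, put $\nu=s-z>0$. On a horizontal line,
\[ F_i=\mbox{const}+\Psi_i(s,Y)\,\frac xc+\frac m\nu\cdot\frac{x}{c+\nu x}, \]
where $\Psi_i(s,Y)\ge0$ by continuity. In both cases, validity gives the claim.
\qed

\subsection{Three messages}

Let $J=(S-1)^2-4/27$ and $S_0=1+2/\sqrt{27}$. Write $u=S-3$ and, for $Y\ge4/3$, $\tau=\sqrt{3(Y-1)}\ge1$. Define
\[ \Psi_2=\begin{cases}0,&S\le S_0,\\ J/Y,&S_0\le S\le3,\\ J(S-1)/(S-3+2Y),&S\ge3,\end{cases} \]
\[ \Psi_3=u^2+ku+\frac4Y,\qquad
k=\begin{cases}6-2Y,&Y\le4/3,\\ 4(1+\tau/9)/Y,&Y\ge4/3.\end{cases} \]
Clearly, $\Psi_2$ has type V.

\begin{Lemma}\label{l3}
For all real $S$ and all $Y>0$, we have $0\le\Psi_2\le\Psi_3$. In particular, $\Psi_3$ has type H.
\end{Lemma}

\proof
{\bf Case 1: $S\le S_0$.} We show that $\Psi_3\ge0$ everywhere, which means $k^2Y\le16$. For $Y\le4/3$, this is $Y(3-Y)^2\le4$. For $Y\ge4/3$, it is $(1+\tau/9)^2\le1+\tau^2/3$. Both hold.

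{\bf Case 2: $S_0\le S\le3$.} We have
\[ Y(\Psi_3-\Psi_2)=(Y-1)u^2+(kY-4)u+4/27 . \]
For $Y\le1$, this is concave in $u$ and nonnegative at $S=S_0$ and $S=3$. For $1\le Y\le4/3$, its discriminant is $4(Y-1)\big((Y-1)(2-Y)^2-4/27\big)\le0$. For $Y\ge4/3$, it equals $(\tau u+2/3)^2/3$.

{\bf Case 3: $S\ge3$.} Here $(u+2Y)(\Psi_3-\Psi_2)=a_2u^2+a_1u+8/27$, where
\[ a_2=k+2Y-6,\qquad a_1=2kY+4/Y-12+4/27 . \]
For $Y\le4/3$, we get $a_2=0$ and $a_1=4(1-Y)^3/Y+4/27>0$. For $Y\ge4/3$, we have $\tau(\tau+2)/Y\ge9/4$ and $4/Y\ge3-\frac32(\tau-1)$. Therefore,
\[ a_2=\frac{2\tau(\tau+2)(\tau-1)^2}{9Y}\ge\frac{(\tau-1)^2}2,\qquad a_1\ge-\frac{11}{18}(\tau-1). \]
With $v=(\tau-1)u$, our expression is at least $\frac12v^2-\frac{11}{18}v+\frac8{27}>0$.
\qed

\medskip
We now prove the lower bound of Theorem \ref{t3}. Consider a shifted game with four moves that ends at $[\beta,\alpha]$. For $0<b\le\beta^*$, take
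\[ B=1,\qquad s=3-2/b,\qquad c=2\beta/b . \]
Then $1-s\ge2/\sqrt{27}$. So $(S-s)(S+s-2)=(S-1)^2-(1-s)^2$ is at most $J$, and it is nonpositive for $s<S\le S_0$. Thus, Lemma \ref{chain} applies.

The last move is vertical. Before it, all the weight is on $x=\beta$, and $\E y\le\alpha$. On this line, $S=3$ and $F_3=2by-2/b$. Lemma \ref{chain} gives $2b\alpha+\beta/b\ge2$. By Fact \ref{fact}(a),
\[ 2bP_B+P_A/b\ge2\qquad\mbox{for all }0<b\le\beta^* . \]
If $P_A\le\beta^*$, the choice $b=P_A$ gives $P_AP_B\ge1/2$. Since $1/\sqrt2<\beta^*$, we cannot have both $P_A$ and $P_B$ below $1/\sqrt2$. The protocol of \cite{RS} attains this value.

\subsection{Four messages}

Take $s=(3-\sqrt5)/2$, $c=\sqrt5$ and $B=s+1=1.38196\ldots$ Put
\[ I=(S-B)^2-1,\quad R=(S-2)^2+1,\quad T=S+\tfrac12,\quad g=3Y^2-7Y+3, \]
\[ \lambda=\max\Big(\frac14,\frac{2S-7}4\Big),\qquad\kappa=\min\Big(2,\frac8T\Big),\qquad M=\frac{RT}{T+2Y-4}. \]
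Define
\[ \Psi_2=\begin{cases}0,&S\le B+1,\\ I\,(B+\lambda)/(Y+\lambda),&S\ge B+1,\end{cases} \]
\[ \Psi_3=\begin{cases}(S-Y)^2+2S(1-Y)^2/(3Y),&Y\le1,\\ (S-Y)^2+\max(0,g),&1\le Y\le2,\\ M,&Y\ge2,\end{cases} \]
\[ \Psi_4=R\Big(1+\kappa\Big(\frac1Y-\frac12\Big)\Big). \]

We will use two identities. If $C(S)=S^3-\frac72S^2+pS+r$ and $z=\frac72-2Y$, then
\begin{equation}\label{div}
\frac{C(S)}{S-z}=(S-Y)^2+3Y^2-7Y+p+\frac{C(z)}{S-z}.
\end{equation}
Also,
\begin{equation}\label{gbound}
\frac{2(1-Y)^2}Y-g=\frac{(2-Y)(3Y^2-3Y+1)}Y\ge0\qquad\mbox{for }Y\le2 .
\end{equation}

The functions $\Psi_2$ and $\Psi_4$ have type V. The function $M$ has the form (\ref{div}) with $C=RT$, $p=3$ and $r=5/2$. For $Y>2$, we have $z<-1/2$ and $C(z)<0$. Hence $\Psi_3$ has type H. Since $(S-s)(S+s-2B)=I$, the assumption on $\Psi_2$ in Lemma \ref{chain} holds. It remains to compare the three functions.

\begin{Lemma}\label{l34}
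$\Psi_3\le\Psi_4$.
\end{Lemma}

\proof
{\bf Case 1: $Y\ge2$.} We have
\begin{equation}\label{diff}
\Psi_4-M=\frac{R(Y-2)\big(4Y-\kappa(T+2Y-4)\big)}{2Y(T+2Y-4)} .
\end{equation}
This is nonnegative because $\kappa T\le8$ and $\kappa\le2$.

{\bf Case 2: $Y\le1$ and $S\le3$, or $1\le Y\le2$ and $T\le4$.} Here $\kappa=2$ and
\[ \Psi_4=(S-Y)^2+\frac{2(1-Y)^2+(2-Y)(S-2-Y)^2}Y . \]
The claim follows from $S/3\le1$ in the first range and from (\ref{gbound}) in the second.

{\bf Case 3: $Y\le1$ and $S\ge3$.} We have $\kappa R\ge4S-8$, because $2R-(4S-8)=2(S-3)^2$ and $8R-(4S-8)T=4S^2-26S+44>0$. Substituting this into $\Psi_4$ gives
\[ \Psi_4\ge(S-Y)^2+\frac{(1-Y)^2(4-Y)+2(S-3)(1-Y)(2-Y)}Y . \]
The numerator is at least $(1-Y)^2\big(2+2(S-3)\big)\ge\frac23S(1-Y)^2$.

{\bf Case 4: $1\le Y\le2$ and $T\ge4$.} The numerator in (\ref{diff}) is now $4R(Y-2)^2(1-4/T)\ge0$, so $\Psi_4\ge M$. Since $-1/2\le z<S$, (\ref{div}) gives $M\ge(S-Y)^2+g$.

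We also need $\Psi_4\ge(S-Y)^2$. Put $t=2-Y$. Using $t^3\ge2t^2-t$, we get
\begin{align*}
Y\big(\Psi_4-(S-Y)^2\big)&=t^3+(2T-7)t^2-(11-29/T)t+2\\
&\ge(2T-5)t^2-(12-29/T)t+2 .
\end{align*}
With $v=T-4\ge0$, the discriminant of the last expression is $-(16v^3+8v^2-8v+23)/T^2<0$.
\qed

\begin{Lemma}\label{l23}
$\Psi_2\le\Psi_3$.
\end{Lemma}

\proof
We may assume that $S>B+1$. For $S\ge4$, the function $\Psi_2$ has the form (\ref{div}) with $C=I\cdot(S+2B-\frac72)$. This cubic has $p=7B-3B^2-1<3$ and $r<0$. In particular, it is smaller than $RT$.

{\bf Case 1: $S\le4$ and $Y\le B$.} Here $\Psi_2-\Psi_3$ is a convex quadratic in $S$ and is nonpositive at $S=B+1$. So it is enough to check $S=4$, where $\Psi_2<9.6/(Y+1/4)$. For $Y\le1$,
\[ Y\Big(\big(Y+\tfrac14\big)\Psi_3(4,Y)-9.6\Big)=\Big(Y^2-\frac{5Y}2+\frac45\Big)^2+\frac2{75}-\frac{4Y}{15}+\frac{89Y^2}{60}-\frac{Y^3}{12}. \]
The terms after the square sum to at least $\frac2{75}-\frac4{15}Y+\frac75Y^2>0$. For $1\le Y\le B$, note that $(Y+\frac14)(4-Y)^2$ is log-concave and exceeds $10$ at $Y=1$ and at $Y=3/2$.

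{\bf Case 2: $S\le4$ and $B\le Y\le2$.} Maximizing a quadratic over all real $S$ gives
\[ \Psi_2-(S-Y)^2\le\Big(B+\frac14\Big)\Big(Y-B-\frac1{Y+1/4}\Big)\le\Big(B+\frac14\Big)\Big(Y-\frac95\Big). \]
This is at most $\max(0,g)$, because $g=5(Y-\frac95)+3(2-Y)^2$.

{\bf Case 3: $S\ge4$ and $Y\le2$.} By (\ref{div}), $\Psi_2-(S-Y)^2$ is monotone in $S$, and its limit as $S\to\infty$ is less than $g$. The function $\Psi_3-(S-Y)^2$ is nondecreasing in $S$. At $S=4$, it is at least $\Psi_2-(S-Y)^2$ by Cases 1 and 2, and at least $g$ by (\ref{gbound}) and the definition of $\Psi_3$.

{\bf Case 4: $Y\ge2$.} Both $1/\Psi_2$ and $1/\Psi_3$ are affine in $Y$, and we have already compared them at $Y=2$. Comparing slopes, we need $2(B+\lambda)I\le RT$. For $S\ge4$, this was noted at the start. For $S\le4$, we use $2(B+\lambda)<3.3$ and $I\le S^2-2.75S+1$. Since $S>2$,
\[ RT-3.3(S^2-2.75S+1)=S(S-3.4)^2+0.515S-0.8>0 . \]
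\qed

We now prove the lower bound of Theorem \ref{t4}. Suppose that a four-message protocol has $P_A,P_B<B/2=(5-\sqrt5)/4$. Then some shifted game with five moves ends at $[\beta,B/2]$ with $\beta<B/2$. Its last move is horizontal. Before that move, all the weight is on $Y=2$, and $\E x\le\beta$. On this line $\Psi_4=R$, so
\[ F_4=2s-4+\big((2-s)^2+1\big)\frac xc=-1-\sqrt5+\frac{5+\sqrt5}{2\sqrt5}\,x . \]
Lemma \ref{chain} gives $\E F_4\ge-1-\sqrt5/2$. Hence $\beta\ge5/(5+\sqrt5)=B/2$, a contradiction.

\section{The protocols}

By Fact \ref{fact}(b), it is enough to give games.

\subsection{Three messages}

We show that $\beta^*$ cannot be increased, by perturbing the game of \cite{RS}. Let $\beta^*<\beta<1$ and $r=1/\beta$. For a small $t\ge0$, put
\[ q=\frac{4t}{3r-1},\quad m=\frac12-3t-q,\quad N=\frac{r-1}2-\frac t3,\quad a=\frac{mN}{mr-N}, \]
\[ x_1=\frac3{3r-1},\qquad x_2=\frac mN,\qquad y_2=\frac{3m}{3m-q}. \]
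\begin{enumerate}
\item Split $\frac12[1,0]$ into $t[x_1,0]+a[x_2,0]+(\frac12-t-a)[\beta,0]$. Raise $3t[0,1]$ to $3t[x_1,1]$.
\item Merge the points on $x=x_1$ into $4t[x_1,\frac34]$. Split $(q+m)[0,1]$ into $q[0,\frac34]+m[0,y_2]$. Raise $a[x_2,0]$ to $a[x_2,y_2]$.
\item Merge along each of the lines $y=\frac34$ and $y=y_2$. Both means equal $\beta$.
\item Merge along $x=\beta$.
\end{enumerate}
The game ends at $[\beta,\alpha(t)]$, where $\alpha(t)=3t+\frac34q+y_2m^2r/(mr-N)$. We have $\alpha(0)=1/(2\beta)$ and
\[ \alpha'(0)=\frac{9r}{3r-1}\Big((r-1)^2-\frac1{27}\Big)<0 . \]
So $\beta\alpha(t)<1/2$ for small $t>0$. Since $\beta$ can be arbitrarily close to $\beta^*$, this completes the proof of Theorem \ref{t3}.

\subsection{Four, seven and eight messages}

We describe the remaining games in the coordinates (\ref{coord}), with unnormalized weights. Write $w\pt SY$ for weight $w(S-s)$ at the point $[c/(S-s),B/Y]$. Here $Y=\infty$ means $y=0$. Write $p\pt\infty Y$ for weight $p$ at $[0,B/Y]$. The rules become the following.
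\begin{itemize}
\item The horizontal move $\sum_iw_i\pt{S_i}Y+p\pt\infty Y\to w\pt SY$ is a merge if $w=\sum_iw_i$ and $wS=\sum_iw_iS_i+p$.
\item A vertical move at a finite $S$ is valid if it preserves $\sum w$ and does not decrease $\sum w/(Y+\lambda)$ for any $\lambda>0$. Combining points into one is a merge if it preserves $\sum w$ and $\sum w/Y$.
\end{itemize}
Suppose that the listed moves consume the points $w_i\pt{S_i}\infty$ and $p_j\pt\infty{Y_j}$ on the axes, and that both collections have the same total weight $V=\sum_iw_i(S_i-s)=\sum_jp_j$. We then set
\[ c=\frac1V\sum_iw_i(S_i-s)^2,\qquad B=\frac1V\sum_jp_jY_j . \]
With this choice, splitting $V[1,0]$ in move 1 and $V[0,1]$ in move 2 produces exactly these points. Dividing all weights by $2V$ gives a game. Every later horizontal move is a merge and preserves $\E x$, so the final point has $\beta=c\sum_iw_i/(2V)$. We omit the two splits from the lists. Points that are not mentioned in a move stay in place.

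\medskip\noindent{\bf Four messages.} This is the game of a protocol from the family of \cite{Mochon05}. Take $s=(3-\sqrt5)/2$.
\[ \begin{array}{ll}
2.&1\pt1\infty\to1\pt11\\
3.&1\pt11+2\pt\infty1\to1\pt31\\
4.&1\pt31+1\pt3\infty\to2\pt32\\
5.&\mbox{merge }2\pt32\mbox{ and }(2-2s)\pt\infty2
\end{array} \]
Here $V=1+\sqrt5$, $c=\sqrt5$ and $B=(5-\sqrt5)/2$. The game ends at $\beta=c/V=(5-\sqrt5)/4$ and $\alpha=B/2=(5-\sqrt5)/4$. This completes the proof of Theorem \ref{t4}.

\medskip
Apart from their two splits, the games of Mochon's public-coin protocols use only raises and merges. The next two games also use one move on four points, of the general kind introduced in \cite{Mochon07}.

\medskip\noindent{\bf Seven messages.} Take $s=0.18$ and $d=7-s$.
\[ \begin{array}{ll}
2.&26\pt1\infty\to26\pt11,\qquad20\pt2\infty\to20\pt22\\
3.&26\pt11+52\pt\infty1\to26\pt31,\qquad20\pt22+100\pt\infty2\to20\pt72\\
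4.&26\pt31+26\pt3\infty\to52\pt32,\qquad3\pt1\infty\to3\pt11,\\
&20\pt72+16\pt7\infty\to6\pt71+30\pt77\\
5.&52\pt32+104\pt\infty2\to52\pt52,\qquad6\pt71+3\pt11\to9\pt51\\
6.&52\pt52+9\pt51+44\pt5\infty\to105\pt53\\
7.&105\pt53+210\pt\infty3\to105\pt73\\
8.&\mbox{merge }105\pt73,\ 30\pt77\mbox{ and }(932/d-135)\pt7\infty
\end{array} \]
The last coefficient is positive. The four-point move in step 4 is valid because
\[ \frac6{1+\lambda}+\frac{30}{7+\lambda}-\frac{20}{2+\lambda}=\frac{4(2\lambda-1)^2}{(1+\lambda)(2+\lambda)(7+\lambda)} . \]
Each axis supplies weight $V=466$. We get $c=2136/466$ and $B=1090/466$. The game ends at
\[ \beta=\frac cd<0.6722,\qquad\alpha=\frac{Bd}{932}\Big(\frac{105}3+\frac{30}7\Big)<0.67245 . \]

\medskip\noindent{\bf Eight messages.} Take $s=-0.1$.
\[ \begin{array}{ll}
2.&125\pt{13}\infty\to125\pt{13}{13}\\
3.&125\pt{13}{13}+5000\pt\infty{13}\to125\pt{53}{13}\\
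4.&125\pt{53}{13}+30\pt{53}\infty\to27\pt{53}5+128\pt{53}{25},\\
&38\pt1\infty\to38\pt15\\
5.&27\pt{53}5+38\pt15\to65\pt{22.6}5\\
6.&65\pt{22.6}5+143\pt{22.6}\infty\to208\pt{22.6}{16}\\
7.&208\pt{22.6}{16}+3827.2\pt\infty{16}\to208\pt{41}{16}\\
8.&208\pt{41}{16}+117\pt{41}\infty\to325\pt{41}{25}\\
9.&\mbox{merge }325\pt{41}{25},\ 128\pt{53}{25}\mbox{ and }2499.9\pt\infty{25}
\end{array} \]
The four-point move is valid because
\[ \frac{27}{5+\lambda}+\frac{128}{25+\lambda}-\frac{125}{13+\lambda}=\frac{30(\lambda-7)^2}{(5+\lambda)(13+\lambda)(25+\lambda)} . \]
Each axis supplies weight $V=11327.1$. We have $\sum_iw_i=453$, $cV=377409.57$ and $BV=188732.7$. The game ends at
\[ \beta=\frac{453\,c}{2V}<0.6663,\qquad\alpha=\frac B{25}<0.66649 . \]

These two games give the bounds in Theorem \ref{t8}. For the comparison, we use two results of \cite[Section III]{Mochon05}. First, every protocol in that family has bias at least $1/6$. This settles $n\ge8$. Second, its seven-message protocols satisfy
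\[ \frac{P_B}2\ge\frac{49}{64}\Big(1-\frac{P_A}2\Big)^2 . \]
This inequality fails if $P_A,P_B\le0.673$. So their bias exceeds $0.173$, which settles $n=7$.

\section{Conclusion}

We have found the optimal bias for three and four messages, with no restriction on the protocol. For three messages, we have also found how far the bound $P_AP_B\ge1/2$ extends. Mochon's public-coin protocols attain both optimal biases, but are not optimal for seven or more messages.

We have not determined $\epsilon_5$ or $\epsilon_6$, and it remains open whether his family attains them. We also do not claim that our seven- and eight-message games are optimal. By Theorems \ref{t4} and \ref{t8}, the smallest number of messages that allows a bias below $1/6$ is between five and eight. Lemma \ref{chain} applies to any number of messages, so longer chains of test functions may settle these questions.

\end{document}
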